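\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\C}{\mathbf C}
\newcommand{\sS}{\mathscr S}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eabs}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The inverse to the harmonic oscillator]
{The inverse to the harmonic oscillator and Cauchy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bounds of Gevrey and
Gelfand-Shilov type, due to Cappiello, Rodino and Toft, for the Weyl
symbol of the inverse to the harmonic oscillator. All the bounds are
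obtained at once, in every dimension and with an explicit constant.

The proof consists of one differential identity for Gaussians and one
application of Cauchy's inequality. It also applies to the $t$-symbols
of the inverse.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The harmonic oscillator
$$
H=-\Delta +|x|^2,\qquad x\in \R^d,
$$
is the model of a globally elliptic operator. Its inverse is a
pseudo-differential operator, whose Weyl symbol we denote by $b_d(X)$,
$X=(x,\xi )\in \R^{2d}$. The calculus of Shubin \cite{Sh} gives
$|\partial ^\alpha b_d(X)|\le C_\alpha \eabs X^{-2-|\alpha |}$, where
$\eabs X=(1+|X|^2)^{1/2}$, but it does not tell how $C_\alpha$ grows.
The main theorem of Cappiello, Rodino and Toft \cite{CRT} asserts that
\begin{equation}\label{main}
|\partial ^\alpha b_d(X)|\le
C^{|\alpha |+1}(\alpha !)^{(1+s)/2}\eabs X^{-2-s|\alpha |},
\qquad 0\le s\le 1,
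\end{equation}
where $C$ depends only on $d$.

We know of three approaches to \eqref{main}. In \cite{CRT} the cases
$s=0$ and $s=1$ are proved by two separate inductions, based on
elliptic estimates in $L^p$, commutators and Sobolev embeddings. The two
later approaches are much shorter. Both integrate Mehler's formula for
the symbol of the semigroup generated by $-H$ (see \cite{Un}), and so
arrive at
\begin{equation}\label{DKformula}
b_d(X)=\int _0^1(1-u^2)^{d/2-1}e^{-u|X|^2}\, du .
\end{equation}
Derezi\'nski and Karczmarczyk \cite{DK}, to whom we owe
\eqref{DKformula}, estimate the derivatives of $b_d$ with respect to the
variable $|X|^2$. They interpolate between two bounds, treat $d=1$
separately, and leave the passage to $\partial ^\alpha b_d$ to the reader.
Thangavelu \cite{Th}, whose proof is the closest to ours, differentiates
under the integral sign and invokes the uniform boundedness of the
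normalized Hermite functions. He then obtains the cases $s=0$ and $s=1$
from H\"older's inequality and Stirling's formula, and interpolates.
His computation is written out for $d\ge 2$, with $|X|$ in place of
$\eabs X$.

Our aim is to show that the derivatives need not be computed at all.
We replace the family \eqref{main} by the single estimate
\begin{equation}\label{single}
|\partial ^\alpha b_d(X)|\le C^{|\alpha |+1}\alpha !\, R^{-2-|\alpha |},
\qquad R=(1+|\alpha |+|X|^2)^{1/2}.
\end{equation}
This is just Cauchy's inequality on a polydisc of radius comparable to
$R$. Indeed, a complex displacement by a small multiple of $|X|$ does not
destroy the decay of the Gaussians in \eqref{DKformula}. A further
displacement of size $|\alpha |^{1/2}$ costs a factor $C^{|\alpha |}$,
which \eqref{single} allows. No bounds for Hermite functions, no higher
order chain rule and no Stirling formula are needed, and there is no
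induction and no division into cases. We also verify \eqref{DKformula}
directly, so that the semigroup and Mehler's formula are not used.

The ingredients are classical. The verification of \eqref{DKformula} is
Laplace's method applied to the equation for $b_d$ in \cite{CRT}; up to
a change of variables, it is also the computation which underlies
Mehler's formula. Cauchy's inequality with a radius adapted to the order
of differentiation is a standard tool for Gelfand-Shilov spaces
\cite[Chapter IV]{GS}, and holomorphic extensions to conic regions are
used for harmonic oscillators in \cite{CN}. Our contribution is the
observation that the one radius $R$ gives the whole of \eqref{main}.

Section \ref{sec1} fixes the notation. The proof of \eqref{main} opens
Section \ref{sec2}, and nothing after it is needed for that result. We
then add two complements. The exponent $(1+s)/2$ is optimal, and
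\eqref{main} holds for the $t$-symbol of $H^{-1}$ for every real $t$.
For $t\neq 1/2$ the exponent given in \cite{CRT} is $(1+3s)/2$, and it is
conjectured there that this can be lowered when $s>0$. In Section
\ref{sec3} we recover the explicit expressions for $b_d$.

\section{Preliminaries}\label{sec1}

We begin with the two standard facts which give a meaning to $b_d$.
First, $H$ is bijective on the Schwartz space $\sS (\R^d)$ and on its
dual $\sS '(\R^d)$, with continuous inverse (see
\cite[Appendix to V.3]{RS}). Second, for $t\in \R$, every continuous
operator from $\sS (\R^d)$ to $\sS '(\R^d)$ has the form
$$
\op _t(a)f(x)=(2\pi )^{-d}\iint a((1-t)x+ty,\xi )f(y)
e^{i\scal {x-y}\xi}\, dyd\xi
$$
for exactly one $a\in \sS '(\R^{2d})$, called its $t$-symbol. This is
the Schwartz kernel theorem followed by a partial Fourier transform.
The Weyl quantization is $\op ^w=\op _{1/2}$, and $b_d$ is defined by
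$\op ^w(b_d)=H^{-1}$.

Let $D_j=-i\partial _{x_j}$. An integration by parts and a
differentiation give, respectively,
$$
x_j\op ^w(a)=\op ^w\big (x_ja+\tfrac i2\partial _{\xi _j}a\big ),\qquad
D_j\op ^w(a)=\op ^w\big (\xi _ja-\tfrac i2\partial _{x_j}a\big )
$$
for $a\in \sS (\R^{2d})$, and by continuity for $a\in \sS '(\R^{2d})$.
Applying each identity twice, we get $H\op ^w(a)=\op ^w(La)$, where
\begin{equation}\label{Ldef}
L=|X|^2-\tfrac 14\Delta _X
+i\sum _{j=1}^d(x_j\partial _{\xi _j}-\xi _j\partial _{x_j}).
\end{equation}
The last sum annihilates smooth functions of $|X|^2$.

For $Z\in \C^{2d}$ we put $Z^2=Z_1^2+\dots +Z_{2d}^2$, while $|Z|$ is
the Euclidean norm. Cauchy's inequality \cite[Theorem 2.2.7]{Ho} states
that if $F$ is entire and $|F(X+W)|\le A$ whenever $\max _j|W_j|\le r$,
then
\begin{equation}\label{Cauchy}
|\partial ^\alpha F(X)|\le A\, \alpha !\, r^{-|\alpha |}.
\end{equation}

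\section{Estimates for the symbol of the inverse}\label{sec2}

This section is devoted to the following theorem, which is the main
result of \cite{CRT} with an explicit constant.

\begin{thm}\label{mainthm}
For $d\ge 1$, the estimate \eqref{main} holds with $C=11\sqrt d$, for
all $X\in \R^{2d}$, $\alpha \in \N^{2d}$ and $s\in [0,1]$.
\end{thm}

Put $k=|\alpha |$ and $R=(1+k+|X|^2)^{1/2}$. Then $R\ge \eabs X$ and
$R^{2k}\ge k!\ge \alpha !$, so that
\begin{equation}\label{reduction}
R^{2+k}=R^{2+sk}(R^k)^{1-s}\ge \eabs X^{2+sk}(\alpha !)^{(1-s)/2}.
\end{equation}
Theorem \ref{mainthm} is therefore a consequence of the next statement.

\begin{prop}\label{singleprop}
For $d\ge 1$, the estimate \eqref{single} holds with $C=11\sqrt d$, for
all $X\in \R^{2d}$ and $\alpha \in \N^{2d}$.
\end{prop}

We prepare the proof by establishing \eqref{DKformula}, in the variable
$u=\sin \theta$.

\begin{lemma}\label{formula}
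The symbol $b_d$ is the restriction to $\R^{2d}$ of the entire function
\begin{equation}\label{bdef}
b(Z)=\int _0^{\pi /2}e^{-Z^2\sin \theta}\cos ^{d-1}\theta \, d\theta ,
\qquad Z\in \C^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=e^{-|X|^2\sin \theta}$. By \eqref{Ldef} we have
$Lg=(|X|^2\cos ^2\theta +d\sin \theta )g$, and hence
$$
(Lg)\cos ^{d-1}\theta =-\partial _\theta (g\cos ^d\theta ).
$$
Integration over $[0,\pi /2]$ gives $Lb=1$ on $\R^{2d}$. Since $b$ is
bounded there, it is a tempered distribution, and
$H\op ^w(b)=\op ^w(1)=I$. Thus $\op ^w(b)=H^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{singleprop}]
Let $W=U+iV$, with $U,V\in \R^{2d}$ and $|W|\le R/2$. Since
$|X|^2\le 2|X+U|^2+2|U|^2$, we have
\begin{equation}\label{realpart}
\re \, (X+W)^2=|X+U|^2-|V|^2\ge \frac {|X|^2}2-|W|^2
\ge \frac {R^2}4-\frac {k+1}2 .
\end{equation}
We insert this into \eqref{bdef}, and use $0\le \cos \theta \le 1$ and
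$2\theta /\pi \le \sin \theta \le 1$. This gives
\begin{equation}\label{supbound}
|b(X+W)|\le e^{(k+1)/2}\int _0^\infty e^{-R^2\theta /(2\pi )}\, d\theta
=2\pi e^{(k+1)/2}R^{-2}.
\end{equation}
The ball $|W|\le R/2$ contains the polydisc of radius $r=R/\sqrt {8d}$.
Hence \eqref{Cauchy} yields
$$
|\partial ^\alpha b_d(X)|\le
2\pi \sqrt e\, (8ed)^{k/2}\, \alpha !\, R^{-2-k},
$$
and both $2\pi \sqrt e$ and $\sqrt {8e}$ are smaller than $11$.
\end{proof}

Theorem \ref{mainthm} is now proved. We turn to the two complements
announced in the introduction.

\begin{rem}\label{sharp}
For no $s\in [0,1]$ can the exponent $(1+s)/2$ in \eqref{main} be
lowered. Suppose that it could be replaced by $1-\delta$, where
$\delta >(1-s)/2$. Let $\lambda \ge 1$ and $e_1=(1,0,\dots ,0)$.
Evaluating the Taylor series of $b$ about $\lambda e_1$ at the point
$i\lambda e_1$, we get, with $y=2\sqrt 2\, C\lambda ^{1-s}$,
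$$
b(i\lambda e_1)\le
C\sum _{k=0}^\infty 2^{-k}\Big (\frac {y^{k/\delta}}{k!}\Big )^{\delta}
\le 2C\exp (\delta y^{1/\delta}).
$$
Here $y^{1/\delta}=o(\lambda ^2)$ as $\lambda \to \infty$. But the part
$\theta \ge \pi /6$ of \eqref{bdef} shows that
$b(i\lambda e_1)\ge ce^{\lambda ^2/2}$ for some $c>0$, which is a
contradiction.
\end{rem}

The same polydisc argument works for the other quantizations, and
confirms the conjecture from \cite{CRT} mentioned above.

\begin{prop}\label{tsymbol}
For every $t\in \R$, the $t$-symbol $b_{d,t}$ of $H^{-1}$ satisfies
\eqref{single} and \eqref{main}, with a constant $C$ which depends only
on $d$ and $t$.
\end{prop}

\begin{proof}
Let $\tau =t-1/2$ and $0<u\le 1$. Put $m=1+4\tau ^2u^2$ and
$M=1+4\tau ^2$, so that $1\le m\le M$. The kernel of
$\op ^w(e^{-u|X|^2})$ is
$$
K(x,y)=(4\pi u)^{-d/2}e^{-u|x+y|^2/4-|x-y|^2/(4u)},
$$
so its $t$-symbol is the Gaussian integral
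$$
\int K(x+tz,x-(1-t)z)e^{-i\scal z\xi}\, dz=m^{-d/2}e^{-uQ(X)},
$$
where
$$
mQ(X)=|X|^2-4i\tau u\scal x\xi .
$$
This symbol is bounded by $1$ on $\R^{2d}$. Lemma \ref{formula} and
Fubini's theorem, applied after testing against Schwartz functions, give
$$
b_{d,t}(X)=\int _0^{\pi /2}m^{-d/2}e^{-uQ(X)}\cos ^{d-1}\theta \, d\theta ,
\qquad u=\sin \theta ,
$$
and the right-hand side extends to an entire function.

The quadratic form $mQ$ has the symmetric matrix $B=I-2i\tau uJ$, where
$J(x,\xi )=(\xi ,x)$, and $B^*B=mI$. For real $X$ and complex $W$ it
follows that
$$
m\re Q(X+W)\ge |X|^2-2\sqrt m\, |X||W|-\sqrt m\, |W|^2
\ge \tfrac 12|X|^2-3m|W|^2 .
$$
When $|W|^2\le R^2/(12M)$ we obtain, in place of \eqref{realpart},
$$
\re Q(X+W)\ge \frac {R^2}{4M}-\frac {k+1}2 .
$$
As in \eqref{supbound}, this gives
$|b_{d,t}(X+W)|\le 2\pi Me^{(k+1)/2}R^{-2}$. Now \eqref{Cauchy} with
$r=R/\sqrt {24dM}$ proves \eqref{single}, and \eqref{main} follows by
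\eqref{reduction}.
\end{proof}

\section{Explicit formulas for the symbol of the inverse}\label{sec3}

For completeness we read off from Lemma \ref{formula} the two
expressions for $b_d$ found in \cite{CRT}. The derivations are those of
\cite{DK}; the second one is also in \cite{Th}. We write $\rho =|X|^2$
and $(-1)!!=0!!=1$.

\begin{prop}
Let $\kappa =\pi /2$ for odd $d$, and $\kappa =1$ for even $d$. Then
$$
\frac {b_d(X)}{(d-2)!!}=
\kappa \sum _{p=0}^\infty \frac {\rho ^{2p}}{(2p)!!\, (2p+d-1)!!}
-\sum _{p=0}^\infty \frac {\rho ^{2p+1}}{(2p+1)!!\, (2p+d)!!}.
$$
If $d=2n$ and $p_l(\rho )=\sum _{j=0}^l\rho ^j/j!$, then for $X\neq 0$
$$
b_{2n}(X)=\sum _{j=0}^{n-1}\binom {n-1}j(-1)^j(2j)!\,
\frac {1-e^{-\rho}p_{2j}(\rho )}{\rho ^{2j+1}}.
$$
\end{prop}

\begin{proof}
For the first formula, expand the exponential in \eqref{bdef}. The Wallis
integral $\int _0^{\pi /2}\sin ^l\theta \cos ^{d-1}\theta \, d\theta$
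equals $(l-1)!!\, (d-2)!!/(l+d-1)!!$, multiplied by $\kappa$ when $l$ is
even, and $(l-1)!!/l!=1/l!!$.

For the second, expand $(1-u^2)^{n-1}$ in \eqref{DKformula} by the
binomial theorem. Since $(e^{-v}p_l(v))'=-e^{-v}v^l/l!$, the terms are
evaluated by
\[
\int _0^1u^le^{-\rho u}\, du
=l!\, \frac {1-e^{-\rho}p_l(\rho )}{\rho ^{l+1}}. \qedhere
\]
\end{proof}

\end{document}
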